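# Incentivized Exploration with Private Preferences and Beliefs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner who learns from the choices of self-interested agents needs some of them to explore, and can influence them only by what it tells them. Near-optimal regret under exact incentives is known mainly when the planner knows what the agents want and the actions are few or well separated. We remove both restrictions: utilities and feasible actions may be private, the action set may be infinite, and the prior may be arbitrarily correlated.

We design one mechanism for all such problems. It announces a posterior sample together with a noisy indication of its credibility. With it, we characterize the optimal Bayesian regret for a common prior and IID agents. Up to a factor of 8, this regret is the sum over rounds of the best attainable simple regret, plus at most $O(\log T)$ times the standard regret bound for Thompson Sampling. The first term disappears if agents assign an inverse-polynomial probability to the planner knowing the truth. Further, for $m$ arms we obtain regret $O(m^3\log T)+\tilde O(\sqrt{mT})$ in every equilibrium, with a mechanism that knows neither the agents' risk preferences nor their smooth, possibly correlated priors.

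## 1 Introduction

Two patients may choose different treatments even when they agree on the facts, because one fears side effects and the other fears a relapse. The same is true of drivers choosing routes and of diners choosing restaurants. Yet each person's experience is useful to all the others. A platform that collects these experiences would like people to try uncertain options, while each person would like someone else to do so.

Kremer et al. [2014] and Mansour, Slivkins and Syrgkanis [2015] showed that a planner can induce exploration by controlling information. Their planner knows the agents' preferences and recommends an action. Occasional exploration is paid for by the strict advantage that an agent gets from following the other recommendations.

This approach runs into trouble when preferences are private. Efficient exploration must be done by agents who are nearly indifferent. The planner cannot identify these agents, and their incentive constraints have almost no slack. The slack also vanishes in large action sets, where every action has close substitutes. Mansour et al. [2015] left both cases open: structured action sets with correlated priors, and agents with unknown beliefs and risk preferences. We treat the two together.

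### 1.1 Our model and scope

An unknown *state* determines the outcome distribution of each action. Agents arrive one at a time. Each has a private *type*, which specifies her feasible actions, her utility for outcomes, and her prior. She receives a message, chooses an action, and leaves. The planner observes the action and the outcome, but not the type or the utility. There are no payments. Agents respond to messages optimally, with no tolerance for small losses and no inclination to obey.

**Objectives.** We measure Bayesian regret against the benchmark in which every agent knows the state and chooses the action that is best for her.

The statistical difficulty of a problem is summarized by an *error budget* $\mathcal E(T)$, which bounds the total squared prediction error of posterior samples on the actions taken. A dictator who sees all types and runs Thompson Sampling has regret at most $\sqrt{T\mathcal E(T)}$. Table 1 lists examples. Its first four rows are minimax-optimal up to logarithms, even without incentives.

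| Problem | $\sqrt{T\mathcal E(T)}$, up to logarithms |
|---|---|
| $m$ arms, arbitrary outcomes | $\sqrt{mT}$ |
| Linear bandits in $\mathbb R^d$, arbitrary feasible sets | $d\sqrt T$ |
| Contextual bandits, $m$ actions per agent, $N$ states | $\sqrt{mT\log N}$ |
| Lipschitz bandits on $[0,1]^d$ | $T^{(d+1)/(d+2)}$ |
| Eluder dimension $d$, covering number $N$ | $\sqrt{dT\log N}$ |

*Table 1: Regret rates without incentives.*

### 1.2 Our contributions

**One mechanism for every problem.** Suppose agents assign probability at least $p$ to the planner already knowing the state. They may be wrong about this. Then our *ladder mechanism* has regret at most
$$62\,\kappa^2\,\lceil\log_2(1/p)\rceil\,\sqrt{T\mathcal E(T)}$$
in every equilibrium (Theorem 4.1). Here $\kappa$ measures disagreement among the priors, and equals $1$ for a common prior. The mechanism uses nothing about utilities or the distribution of types.

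**Black-box reduction.** In the standard model, $p=0$ and some actions may be impossible to explore. Assume a common prior and IID types. Let $\varepsilon^*(n)$ be the smallest regret of an agent who sees all data from $n$ rounds of a mechanism that cares only about collecting data. We prove that the optimal regret satisfies
$$\sum_{n<T}\varepsilon^*(n)\;\le\;\mathrm{OPT}(T)\;\le\;8\sum_{n<T}\varepsilon^*(n)+O\big(1+\log T\cdot\sqrt{T\mathcal E(T)}\big)$$
for every prior, action set and type distribution (Theorem 5.2). Thus, once information can be obtained from the agents at some rate, their incentives add almost no further cost. In linear bandits, any incentive-compatible warm start yields $\tilde O(\sqrt T)$ regret under exact incentives (Corollary 5.3).

**A detail-free mechanism.** Still in the standard model, consider $m$ treatments with finitely many outcomes. Patients agree on the best and the worst outcome, but otherwise have arbitrary private utilities. They also have private smooth priors, which may be correlated across treatments. One explicit mechanism has regret
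$$O(m^3\log T)+C\sqrt{mT}\log^2T$$
in every equilibrium (Theorem 6.1). The constant $C$ is absolute. Only the first term depends on the smoothness and on the number of outcomes.

### 1.3 Our techniques and assumptions

Suppose the planner announces a posterior sample $z$. On average over time, $z$ must predict well the value of whichever action the agent chooses, because otherwise the planner keeps learning. However, $z$ may overrate the actions that she does not choose. She may therefore be right to distrust it, and learning may stop.

Now vary her confidence that $z$ came from a planner who knows the state. The derivative of her optimal expected utility with respect to this confidence involves only the action that she chooses. It is therefore a prediction error of the harmless kind. If all levels of confidence occur often enough, then $z$ is worth almost as much to a skeptic as to a believer, and a believer has no regret. Our mechanism creates these levels of confidence by attaching random labels to $z$. A chain of $\log(1/p)$ such comparisons connects a rare informed planner to a typical uninformed one.

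We keep the usual assumptions of commitment and Bayesian rationality. We also assume that a type affects the outcome only through the chosen action. Attributes that are observed after the choice can be included in the action.

## 2 Related work

**Incentivized exploration.** The problem originates in Kremer et al. [2014] and Che and Hörner [2018]. Mansour et al. [2015] obtain optimal regret rates, up to prior-dependent constants, for a constant number of arms. They also allow public types. Sellke and Slivkins [2021] obtain polynomial dependence on the number of arms for a broad class of independent priors, and prove that Thompson Sampling is incentive-compatible after a warm start. Hu et al. [2022] and Sellke [2023] extend this approach to combinatorial and linear bandits. Schiffer and Sellke [2025] give an efficient warm start on the unit ball. In these linear results, the low-regret phase is only approximately incentive-compatible unless the actions are well separated.

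**Private types.** The closest work is Kalvit, Slivkins and Gur [2024], who announce a function of a posterior sample after a warm start. For general private types they obtain approximate incentive-compatibility, and their exact guarantees require a margin. Our results need no margin and allow a continuum of types and actions. Immorlica et al. [2019] study private types with deterministic, type-dependent rewards, again under a relaxed incentive constraint. Li and Slivkins [2022] study private types in randomized trials, with estimation error as the objective.

**Unknown beliefs.** Immorlica et al. [2020] disclose fixed subsets of the history to frequentist agents. They obtain ex-post regret bounds under weaker rationality assumptions than ours, with exponential dependence on the number of arms. Ramalingam et al. [2026] derive approximate incentive guarantees from swap regret. Chakarov et al. [2026] study agents with outside information.

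**Borrowed ideas.** The sampling stage in Section 6 adapts the hidden exploration of Mansour et al. [2015] and the exponentially growing exploration probabilities of Sellke and Slivkins [2021]. The latter also suggest the geometric weights in our ladder. The simulated data in Section 5 is related to the hallucinated histories of Simchowitz and Slivkins [2024]. Section 7 adapts known analyses of posterior sampling [Russo and Van Roy, 2013, 2014, 2016; Zhang, 2022; Neu et al., 2022]. Our main lemma is a discrete envelope argument [cf. Milgrom and Segal, 2002]. The influence of a rare kind of player is familiar from Kreps and Wilson [1982], and its spread through overlapping information sets from Rubinstein [1989].

## 3 Model and preliminaries

A state $\theta\in\Theta$ is drawn from a prior $P$. The planner commits to a *mechanism*, a randomized rule for choosing messages. In each round $t\le T$, where $T\ge2$, a new agent sees $t$, her type $c_t$ and her message. She chooses an action $a_t$. An outcome $y_t$ is then drawn independently from a known distribution determined by $(a_t,\theta)$. The planner observes the history $H_t=(a_s,y_s)_{s<t}$.

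**Types.** A type $c$ specifies a feasible set $A_c$, a utility $u_c(a,y)\in[0,1]$, and a prior $Q_c$. It also includes any private randomness of the agent. Let $\mu_c(a,\theta)$ be the expected utility of action $a$ in state $\theta$, and let $\mu_c^*(\theta)=\max_{a\in A_c}\mu_c(a,\theta)$.

The sequence $(c_1,\dots,c_T)$ is independent of $\theta$. Its joint distribution is arbitrary and known to the agents. The priors are *$\kappa$-close* if each $Q_c$ has a density $g_c$ with respect to $P$ such that $\sup g_c\le\kappa\inf g_c$.

**Incentives.** An *equilibrium* specifies a response of each agent to each type and message. The response must maximize her expected utility, given her prior, the mechanism, and the earlier agents' responses. Ties may be broken arbitrarily. With identical agents and a common prior, replacing each message by the response to it gives a Bayesian incentive-compatible (BIC) algorithm in the sense of Mansour et al. [2015].

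All spaces are standard Borel, and the outcome distributions of each action have densities with respect to a common measure. Best responses are assumed to exist and to be measurably selectable. This holds for finite feasible sets, and for compact ones with continuous expected utilities. Equilibria then exist, by induction on $t$.

**Regret.** The Bayesian regret is
$$R(T)=\sum_{t=1}^T\mathbb E\big[\mu^*_{c_t}(\theta)-\mu_{c_t}(a_t,\theta)\big].$$

**Posterior samples.** The posterior $P(\cdot\mid H_t)$ depends only on the likelihood of the outcomes, so computing it requires no knowledge of the agents. It is unchanged by further conditioning on the types and on past random choices. Given all of these and $H_t$, the state $\theta$ and a fresh posterior sample $z_t$ are therefore independent and identically distributed.

**Definition 3.1 (Error budget).** An *experiment* fixes the types $c_1,\dots,c_T$. In each round it chooses a rule $\alpha_t:\Theta\to A_{c_t}$, using the past and independent randomness. It then draws $z_t\sim P(\cdot\mid H_t)$ and plays $a_t=\alpha_t(z_t)$. Let $\mathcal F_t$ be its information just before $z_t$ is drawn, and let
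$$\mathrm{err}_t=|\mu_{c_t}(a_t,z_t)-\mu_{c_t}(a_t,\theta)|.$$
The error budget is
$$\mathcal E(T)=\sup_{\text{experiments}}\;\sum_{t=1}^T\mathbb E\Big[\big(\mathbb E[\mathrm{err}_t\mid\mathcal F_t]\big)^2\Big].$$

This definition does not involve incentives. Thompson Sampling is the experiment in which $\alpha_t(z)$ is optimal for $c_t$ in state $z$. Its regret is at most $\sum_t\mathbb E[\mathrm{err}_t]\le\sqrt{T\mathcal E(T)}$.

Call a problem *mean-based* if outcomes lie in $[0,1]$ with mean $f_\theta(a)$, and $u_c(a,y)=b_c(a)+v_c\,y$ with $|v_c|\le1$. The private term $b_c$ is arbitrary. A *linear bandit* is a mean-based problem with $f_\theta(a)=\langle a,\theta\rangle$, where actions and states lie in the unit ball of $\mathbb R^d$.

**Lemma 3.2.** The following bounds hold for every prior.

(a) If there are $m$ actions, then $\mathcal E(T)=O(m\log(mT)\log T)$.

(b) Suppose $\mu_c(a,\theta)=b_c(a)+\langle\phi_c(a),\psi_c(\theta)\rangle$ for bounded maps $\phi_c,\psi_c$ into $\mathbb R^d$. Suppose the functions $(c,a)\mapsto\mu_c(a,\theta)$, $\theta\in\Theta$, have a sup-norm $1/T$-cover of size $N$. Then $\mathcal E(T)\le8d(1+\ln N)$.

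(c) In a mean-based problem on $[0,1]^d$ with each $f_\theta$ 1-Lipschitz for the sup norm, $\mathcal E(T)=O(T^{d/(d+2)}\log^2T)$.

(d) In a mean-based problem where $\{f_\theta\}$ has eluder dimension $d\ge1$ at scale $T^{-1/2}$ and a sup-norm $T^{-2}$-cover of size $N$, $\mathcal E(T)=O(d\log(NT)\log T)$.

The proof is in Section 7. For linear bandits, part (b) gives $O(d^2\log T)$. If each type has at most $m$ feasible actions, it gives $8m(1+\ln|\Theta|)$.

## 4 Basic technique: a ladder of credibility

In this section only, agents consider it possible that the planner is *informed*, that is, knows $\theta$ from the start. Type $c$ assigns this event a probability $p_c\in[p,1)$, independently of the state and the other types.

### 4.1 Mechanism and guarantee

The planner draws a secret *rank*, and gives each agent a noisy *label* for it. A planner of rank $i$ uses the label distribution
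$$\lambda\big((i,k)\mid i\big)=2^{-k-1},\qquad\lambda\big((i+1,k)\mid i\big)=\tfrac72\,8^{-k},\qquad k=1,2,\dots\tag{4.1}$$
Each of the two families has total probability $\frac12$. The label $(j,k)$ means that the rank is $j$ or $j-1$, and a larger $k$ makes $j$ more likely.

> **Algorithm 1: The ladder mechanism.**
>
> *Parameter:* $L\in\mathbb N$.
>
> 1. If informed, take rank $J=L$. Otherwise, draw $J\in\{0,\dots,L-1\}$ with $\Pr(J=j)\propto2^{-j}$.
> 2. In each round $t$, draw $z_t$ from the posterior. If informed, set $z_t=\theta$.
> 3. Independently draw $\ell_t\sim\lambda(\cdot\mid J)$, and send $(z_t,\ell_t)$.

**Theorem 4.1.** Suppose the priors are $\kappa$-close, and let $L=\lceil\log_2(1/p)\rceil$. In every equilibrium of Algorithm 1, whether or not the planner is actually informed,
$$R(T)\le62\,\kappa^2L\sqrt{T\mathcal E(T)}.$$

### 4.2 Analysis of a single round

We analyze one agent of a fixed type, and drop the subscript $c$. For later use, we let the planner send a *report* $s$ that includes the sample $z$ and possibly other data. We also allow approximate best responses. The setting is as follows.

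- Given rank $i\in\{0,\dots,L\}$, the pair $(\theta,s)$ has law $\Pi_i$, with expectation $\mathbb E_i$. The label is independent of this pair and follows (4.1).
- Under each $\Pi_i$, both $\theta$ and $z$ have law $P$. The report has the same law $\nu$ for all $i$.
- The agent gives the ranks positive probabilities $q_i$ with $q_{j-1}\le2q_j$. Given rank $i$, she believes that $(\theta,s)$ has law $g(\theta)\,d\Pi_i$. Here $\int g\,dP=1$ and $\sup g\le\kappa\inf g$.
- On label $\ell$ she plays $\alpha_\ell(s)$. This rule is *$\eta$-optimal*: under her beliefs and conditional on $\ell$, no rule has expected utility larger by more than $\eta$.

Define the prediction errors
$$e_i(\ell,s)=\mathbb E_i\big[\,|\mu(\alpha_\ell(s),z)-\mu(\alpha_\ell(s),\theta)|\;\big|\;s\,\big],$$
$$e_i(\ell)=\int e_i(\ell,s)\,d\nu,\qquad\sigma_i^2=\sum_\ell\lambda(\ell\mid i)\,e_i(\ell)^2.$$
Let $G_i(s)=\mathbb E_i[g(\theta)\mid s]$. If the agent knew that the rank is $i$, her values would be
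$$U_i(a,s)=\frac{\mathbb E_i[g(\theta)\mu(a,\theta)\mid s]}{G_i(s)},\qquad V_i(s)=\max_aU_i(a,s).$$
The *top loss* is $b=\int\mu^*dP-\int V_L\,d\nu$.

**Lemma 4.2 (Ladder).** For each rank $i$ and each integer $K\ge1$,
$$\sum_\ell\lambda(\ell\mid i)\,\mathbb E_i\big[\mu^*(\theta)-\mu(\alpha_\ell(s),\theta)\big]\;\le\;b+62\kappa^2\sum_{j=0}^L\sigma_j+14\kappa L\,4^{-K}+\kappa\eta(LK+1).$$
If $\eta=0$, the last two terms can be dropped by letting $K\to\infty$.

*Proof.* Since $g(\theta)/G_i(s)\le\kappa$,
$$|U_i(\alpha_\ell(s),s)-\mu(\alpha_\ell(s),z)|\le\kappa\,e_i(\ell,s).\tag{4.2}$$
Let $W(\ell,s)$ be the agent's optimal expected utility given $(\ell,s)$. Let $\eta_\ell(s)\ge0$ be the amount by which $\alpha_\ell(s)$ falls short of it. Given $\ell$, her belief about $s$ has density at least $\inf g\ge1/\kappa$ with respect to $\nu$. Hence
$$\int\eta_\ell\,d\nu\le\kappa\eta.\tag{4.3}$$

**Part I: One rung.** Fix $j\in\{1,\dots,L\}$ and a report $s$. Write $\ell_k=(j,k)$, and let $w_k$ be the agent's posterior probability of rank $j-1$ given $(\ell_k,s)$. Both ranks have the same report law $\nu$, so Bayes' rule gives
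$$\frac{w_k}{1-w_k}=\frac{q_{j-1}\cdot\frac72\,8^{-k}\cdot G_{j-1}(s)}{q_j\cdot2^{-k-1}\cdot G_j(s)}\le14\kappa\,4^{-k}.$$
Set $w_0=1$. Then $w_k$ decreases in $k$, and
$$w_k\le14\kappa\,4^{-k}\qquad\text{for all }k\ge0.\tag{4.4}$$

Consider the function
$$\varphi(w)=\max_a\big[(1-w)U_j(a,s)+w\,U_{j-1}(a,s)\big].$$
It satisfies $\varphi(0)=V_j(s)$, $\varphi(w_0)=V_{j-1}(s)$, and $\varphi(w_k)=W(\ell_k,s)$ for $k\ge1$. It is 1-Lipschitz, so
$$\varphi(w_k)\ge V_j(s)-14\kappa\,4^{-K}\qquad\text{for all }k\ge K.\tag{4.5}$$

The action $a=\alpha_{\ell_k}(s)$ is also available at belief $w_{k-1}$. Therefore
$$\varphi(w_{k-1})\ge\varphi(w_k)-\eta_{\ell_k}(s)-(w_{k-1}-w_k)\,|U_{j-1}(a,s)-U_j(a,s)|.$$
By (4.2), both $U_{j-1}(a,s)$ and $U_j(a,s)$ are close to the same number $\mu(a,z)$. Together with (4.4), this gives
$$\varphi(w_{k-1})\ge\varphi(w_k)-\eta_{\ell_k}(s)-56\kappa^2\,4^{-k}\big(e_{j-1}(\ell_k,s)+e_j(\ell_k,s)\big).\tag{4.6}$$

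For both $i=j-1$ and $i=j$, a direct computation gives $\sum_k16^{-k}/\lambda(\ell_k\mid i)=2/7$. So by Cauchy–Schwarz,
$$56\sum_{k\ge1}4^{-k}e_i(\ell_k)\le56\sqrt{2/7}\;\sigma_i\le30\,\sigma_i.$$
Start from (4.5), apply (4.6) at most $K$ times, and integrate over $s$ using (4.3). For every $k\ge0$ we obtain
$$\int\varphi(w_k)\,d\nu\ge\int V_j\,d\nu-30\kappa^2(\sigma_{j-1}+\sigma_j)-14\kappa\,4^{-K}-K\kappa\eta.\tag{4.7}$$

**Part II: All rungs.** With $k=0$, inequality (4.7) compares $V_{j-1}$ with $V_j$. With $k\ge1$, it compares $W((j,k),\cdot)$ with $V_j$. The labels $(0,k)$ and $(L+1,k)$ reveal the rank, so their values are $V_0$ and $V_L$. Descending from rank $L$, we conclude that every label $\ell$ satisfies
$$\int W(\ell,s)\,d\nu\ge\int\mu^*dP-b-60\kappa^2\sum_j\sigma_j-14\kappa L\,4^{-K}-LK\kappa\eta.\tag{4.8}$$

**Part III: Actual utility.** Let the true rank be $i$. Let $w(i'\mid\ell,s)$ be the agent's posterior probability of rank $i'$. Averaging (4.2) over this posterior gives
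$$\mu(\alpha_\ell(s),z)\ge W(\ell,s)-\eta_\ell(s)-\kappa\sum_{i'}w(i'\mid\ell,s)\,e_{i'}(\ell,s).$$
Replacing $z$ by $\theta$ on the left costs at most $e_i(\ell)$ in expectation. Integrate over $s$ and average over $\ell\sim\lambda(\cdot\mid i)$. At most three ranks contribute error terms.

- Rank $i$ contributes at most $(1+\kappa)\sum_\ell\lambda(\ell\mid i)e_i(\ell)\le2\kappa\sigma_i$.
- Rank $i-1$ appears on the labels $(i,k)$. By (4.4), its coefficient is at most $\kappa\cdot14\kappa4^{-k}\cdot2^{-k-1}=2\kappa^2\lambda((i,k)\mid i-1)$. So it contributes at most $2\kappa^2\sigma_{i-1}$.
- Rank $i+1$ appears on the labels $(i+1,k)$. Its coefficient is at most $\kappa\cdot\frac728^{-k}\le2\kappa\lambda((i+1,k)\mid i+1)$. So it contributes at most $2\kappa\sigma_{i+1}$.

These terms total at most $2\kappa^2\sum_j\sigma_j$. The lemma now follows from (4.3) and (4.8). ∎

### 4.3 Proof of Theorem 4.1

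Fix a round $t$ and condition on $c_t$. Let $\Pi_i$ be the law of $(\theta,z_t)$ given $J=i$ when $\theta\sim P$. Both marginals equal $P$, because $z_t$ is a posterior sample. The agent's rank probabilities satisfy $q_{j-1}=2q_j$ for $j<L$, and $q_{L-1}\le2^{1-L}\le2p\le2q_L$.

Thus Lemma 4.2 applies with $s=z_t$ and $\eta=0$. Write $\sigma_{j,t}$ for its error terms, which are functions of $c_t$. At rank $L$ we have $z_t=\theta$, so $b=0$ and $\sigma_{L,t}=0$. Conditional on any rank, the regret is therefore at most
$$62\kappa^2\sum_{j<L}\sum_t\mathbb E[\sigma_{j,t}].$$

Now fix $j<L$. Conditional on $J=j$ and on the type sequence, the process is an experiment in the sense of Definition 3.1. Its rule $\alpha_t$ is the response of agent $t$ to the label $\ell_t$. Moreover, $e_j(\ell_t)=\mathbb E[\mathrm{err}_t\mid J=j,c_t,\ell_t]$, which conditions on less than the type sequence and $\mathcal F_t$. Jensen's inequality gives $\sum_t\mathbb E[\sigma_{j,t}^2]\le\mathcal E(T)$. By Cauchy–Schwarz,
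$$\sum_t\mathbb E[\sigma_{j,t}]\le\sqrt{T\mathcal E(T)}.\tag{4.9}$$
Summing over $j<L$ completes the proof. ∎

### 4.4 Example: a safe arm and a risky arm

Let the safe arm have utility $\frac12$. Let the risky arm have Bernoulli utility with mean $\frac12+\epsilon$ in state $+$ and $\frac12-\epsilon$ in state $-$.

**The labels are needed.** Suppose the common prior gives state $+$ probability $\frac15$, and $p_c=p<\frac38$. Let the planner announce $z_t$ alone. Until someone tries the risky arm, the message $z_t=+$ gives state $+$ probability $p+(1-p)/5<\frac12$. Hence nobody ever tries it, and regret is linear. For $p=0$, every mechanism fails on this instance.

**Polynomial dependence on $\kappa$ is needed.**

**Lemma 4.3.** For each $\kappa\ge4$ and $T$, there is a two-armed instance with $\kappa$-close priors and $p_c=\frac12$ on which an uninformed planner has regret $\Omega(\min\{T,\sqrt{\kappa T}\})$ in every equilibrium of every mechanism.

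*Proof.* Let $P$ be uniform, let all agents have prior odds $1:\kappa$ for state $+$, and set $\epsilon=\min\{\frac14,\frac1{16}\sqrt{\kappa/T}\}$. An agent must do at least as well as by always playing safe. So she plays the risky arm with probability at most $1/\kappa$ in state $-$. Given that the planner is uninformed, this probability is at most $2/\kappa$.

One risky outcome has KL divergence at most $16\epsilon^2$ between the two states. The divergence of the uninformed process in state $-$ from that in state $+$ is thus at most $32T\epsilon^2/\kappa\le\frac18$. By Pinsker's inequality, each agent plays the risky arm with probability at most $2/\kappa+\frac14\le\frac34$ in state $+$. The regret is at least $\epsilon T/8$. ∎

## 5 Black-box reduction to pure exploration

We return to the standard model, in which everyone knows that the planner starts with no data. In this section the types are IID from a known distribution, and all agents have prior $P$.

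### 5.1 Results and discussion

A *pilot* $\mathcal M$ is any mechanism together with an equilibrium. Its *simple regret* $\varepsilon_{\mathcal M}(n)$ is the expected regret of a fresh agent who sees its first $n$ actions and outcomes and then acts optimally. We ask nothing of the pilot's cumulative regret, which may be linear.

The reduction runs the pilot with small probability, and uses the resulting data in place of the informed planner.

> **Algorithm 2: Black-box reduction.**
>
> *Input:* a pilot $\mathcal M$. Let $L=\lceil\log_2(2T)\rceil$.
>
> With probability $1/T$, choose a parity uniformly at random and proceed as follows.
> 1. In rounds of this parity, run $\mathcal M$, and tell the agent so.
> 2. In every other round $t$, act as rank $L$. Let $X_t$ be the first $\lfloor t/2\rfloor$ actions and outcomes of $\mathcal M$. Draw $z_t\sim P(\cdot\mid H_t)$. Send the report $(z_t,X_t)$ and a label from $\lambda(\cdot\mid L)$.
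>
> Otherwise, draw $J\in\{0,\dots,L-1\}$ with $\Pr(J=j)\propto2^{-j}$, and in each round $t$ proceed as follows.
> 1. Draw $z_t\sim P(\cdot\mid H_t)$.
> 2. Obtain $X_t$ by simulating $\lfloor t/2\rfloor$ rounds of $\mathcal M$ in state $z_t$, with fresh types.
> 3. Send the report $(z_t,X_t)$ and a label from $\lambda(\cdot\mid J)$.

**Theorem 5.1 (Reduction).** For every pilot $\mathcal M$, Algorithm 2 has an equilibrium in which
$$R(T)\le2\sum_{n=0}^{T-1}\varepsilon_{\mathcal M}(n)+62(L+2)\sqrt{T\mathcal E(T)}+1.$$

Let $\varepsilon^*(n)=\inf_{\mathcal M}\varepsilon_{\mathcal M}(n)$ and $S(T)=\sum_{n=0}^{T-1}\varepsilon^*(n)$. Let $\mathrm{OPT}(T)$ be the infimum of $R(T)$ over all mechanisms and their equilibria.

**Theorem 5.2 (Characterization).** For every problem, with $L=\lceil\log_2(2T)\rceil$,
$$S(T)\le\mathrm{OPT}(T)\le8S(T)+62(L+2)\sqrt{T\mathcal E(T)}+3.$$

In particular, suppose the error budget is polylogarithmic in $T$. Then regret $\tilde O(\sqrt T)$ is attainable if and only if simple regret $\tilde O(1/\sqrt n)$ is attainable. Running such a pilot and then publishing its data would guarantee only $\tilde O(T^{2/3})$.

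**Corollary 5.3.** Consider a linear bandit with any prior and any feasible sets. Suppose the first $\tau$ actions of some pilot almost surely satisfy $\sum_sa_sa_s^\top\succeq I$. Then
$$\mathrm{OPT}(T)=O\big((\tau+d\log^{3/2}T)\sqrt T\big).$$
With identical agents, this regret is attained by an exactly BIC algorithm.

### 5.2 Proofs

*Proof of Theorem 5.1.* The decision to run the pilot is independent of the state and the types, and the pilot uses only its own data. An agent in a pilot round therefore faces the same problem as in $\mathcal M$, and we let her respond as she does there. Let all other agents choose any best response. Pilot rounds contribute at most $1$ to the expected regret.

Fix a round $t$ and condition on $c_t$. For each rank $j<L$, the report $(z_t,X_t)$ has the law of a state drawn from $P$ together with pilot data generated in that state. The same holds for rank $L$. There $X_t$ is part of $H_t$, so $(z_t,X_t)$ has the same law as $(\theta,X_t)$. Hence all ranks share one report law.

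Rank $L$ is active in round $t$ with probability $1/(2T)\ge2^{-L}$, so the condition on rank probabilities holds. Lemma 4.2 applies with $\kappa=1$ and $\eta=0$. An agent who knows that the rank is $L$ can act on $X_t$ alone, so the top loss is at most $\varepsilon_{\mathcal M}(\lfloor t/2\rfloor)$.

Inequality (4.9) holds for each $j<L$, since the randomness of the simulation can be included in the rule $\alpha_t$. Rank $L$ corresponds to two experiments, one for each parity, whose pilot rounds use constant rules. It therefore contributes at most $2\sqrt{T\mathcal E(T)}$. Summing Lemma 4.2 over $t$ gives the theorem. ∎

*Proof of Theorem 5.2.* In any mechanism, the message to agent $t$ is independent of $\theta$ given $H_t$, and her type is independent of the past. Her regret is thus at least $\varepsilon^*(t-1)$. This proves the lower bound.

For the upper bound, choose pilots $\mathcal M_i$ with $\varepsilon_{\mathcal M_i}(2^i)\le\varepsilon^*(2^i)+1/T$. Let $\mathcal M$ run $\mathcal M_0,\mathcal M_1,\dots$ in succession, with $\mathcal M_i$ running for $2^i$ rounds and ignoring earlier data. This is again a pilot. For the $2^{i+1}$ values $n\in[2^{i+1}-1,\,2^{i+2}-1)$, we have $\varepsilon_{\mathcal M}(n)\le\varepsilon^*(2^i)+1/T$.

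Since $\varepsilon^*$ is non-increasing,
$$2^{i+1}\varepsilon^*(2^i)\le4\sum_{2^{i-1}<n\le2^i}\varepsilon^*(n).$$
Hence $\sum_{n<T}\varepsilon_{\mathcal M}(n)\le4S(T)+1$. Now apply Theorem 5.1. ∎

*Proof of Corollary 5.3.* Restart the given pilot every $\tau$ rounds. After $n\ge\tau$ rounds, $V=\sum_sa_sa_s^\top\succeq\frac n{2\tau}I$. The least-squares estimate satisfies
$$\hat\theta-\theta=V^{-1}\sum_sa_s\big(y_s-\langle a_s,\theta\rangle\big).$$
The sum is a martingale with expected squared norm at most $n/4$. Thus $\mathbb E\|\hat\theta-\theta\|\le\tau/\sqrt n$, and an agent who acts on $\hat\theta$ has regret at most $2\tau/\sqrt n$. It follows that $S(T)=O(\tau\sqrt T)$. Apply Theorem 5.2 and Lemma 3.2(b). ∎

## 6 A detail-free mechanism for multi-armed bandits

We now give a complete mechanism in the standard model, for a planner who knows almost nothing about the agents. The types need not be independent or identically distributed.

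### 6.1 Results and discussion

There are $m$ arms, all feasible, and $r\ge2$ outcomes. The state $\theta=(\theta_{a,y})$ lists the probability of each outcome $y$ under each arm $a$. Let $P_0$ be the uniform distribution on this product of simplices. For $B\ge1$, call a prior *$B$-smooth* if its density $g$ with respect to $P_0$ satisfies
$$|\ln g(\theta)-\ln g(\theta')|\le B\,\|\theta-\theta'\|_1.$$
We assume the following.

**(P)** Every type $c$ has a $B$-smooth prior, and $u_c(a,1)=0$ and $u_c(a,r)=1$ for all arms $a$.

**Theorem 6.1.** There is a mechanism that depends only on $(m,r,B,T)$ and has the following guarantee. Under Property (P), in every equilibrium, its Bayesian regret with respect to any $B$-smooth prior $P$ is
$$R(T)\le C_{r,B}\,m^3\log T+C\sqrt{mT}\log^2T.$$
Here $C$ is an absolute constant and $C_{r,B}$ depends only on $r$ and $B$.

The constant $C_{r,B}$ is at least exponential in $r$ and $B$, and we do not optimize it.

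Two smooth priors can differ by a factor $e^{\Omega(Bm)}$, which is too large to use as $\kappa$. The mechanism therefore starts with a *sampling stage*, whose data brings the beliefs together. The *ladder stage* then publishes this data and applies Lemma 4.2.

### 6.2 The sampling stage

Give each arm a tape of outcomes, drawn independently given $\theta$. During this stage, successive plays of an arm read its tape in order. Set
$$\beta=e^{2B},\quad\gamma=\frac1{\beta r},\quad h=\lceil2\beta^2r^2\rceil,\quad\rho=\frac1{\beta\binom{h+r-1}{r-1}},\quad\delta=\frac{\gamma\rho}4,\quad\delta'=\frac{\gamma\rho^m}4.$$
Let $\mathrm{Good}_a$ be the event that the first $h$ entries on the tape of arm $a$ all equal $r$. Let $\mathrm{Bad}_S$ be the event that, for every arm in the set $S$, the first $h$ entries all equal $1$.

**Lemma 6.2.** Fix an agent and condition on her type. Let $E,E'$ be disjoint events determined by the types and the planner's coins, with $\Pr(E)>0$.

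(a) Suppose the message "take $a$" is sent exactly on $(E\cap\mathrm{Good}_a)\cup E'$, and $\Pr(E')\le\delta\Pr(E)$. Then her unique best response is $a$.

(b) Let $S$ be a proper subset of the arms. Suppose "avoid $S$" is sent exactly on $(E\cap\mathrm{Bad}_S)\cup E'$, and $\Pr(E')\le\delta'\Pr(E)$. Then every best response lies outside $S$.

*Proof.* Work under the agent's prior. Fix an arm $a$ and an outcome $y$, and condition on the parameters and tapes of all other arms. By smoothness, the conditional density of $\theta_a$ varies by a factor of at most $\beta$. Comparison with the uniform distribution gives three facts.

1. The expectation of $\theta_{a,y}$ is at least $\gamma$.
2. The first $h$ entries for $a$ all equal $y$ with probability at least $\rho$.
3. Given that they do, the expectation of $1-\theta_{a,y}$ is at most $\beta(r-1)/(h+r)\le\gamma/2$.

Property (P) gives $\theta_{a,r}\le\mu_c(a,\theta)\le1-\theta_{a,1}$. Therefore, given $\mathrm{Good}_a$, arm $a$ is worth at least $1-\gamma/2$ and every other arm at most $1-\gamma$. This event has probability at least $\rho$. So for each $a'\ne a$,
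$$\mathbb E\big[(\mu_c(a,\theta)-\mu_c(a',\theta))\,\mathbf 1\{\text{"take }a\text{"}\}\big]\ge\Pr(E)\,\rho\gamma/2-\Pr(E')>0.$$

Likewise, given $\mathrm{Bad}_S$, arms in $S$ are worth at most $\gamma/2$ and arms outside $S$ at least $\gamma$. This event has probability at least $\rho^m$, and the same computation proves (b). ∎

In Algorithm 3, the planner sends an empty message whenever no other message is specified.

> **Algorithm 3: The sampling stage.**
>
> Draw $\xi$ uniformly from $[0,1]$. Let $x_i=(\delta'/2)^i$, $S=\emptyset$, and $N=\max\{h,\lceil(Bmr)^2\ln T\rceil\}$.
>
> 1. *Discovery.* For $i=1,\dots,m$, run a phase of $mh$ rounds. Send "avoid $S$" if $\xi\le x_i$, or if $x_i<\xi\le x_{i-1}$ and $\mathrm{Bad}_S$ holds. At the end of the phase, if $\xi\le x_i$, add to $S$ the lowest-numbered arm chosen at least $h$ times in it.
> 2. *Growth.* Set $x=x_m$. While $x<1$, let $x'=\min\{1,(1+\delta)x\}$ and devote $h$ rounds to each arm $a$. In these rounds, send "take $a$" if $x<\xi\le x'$, or if $\xi\le x$ and $\mathrm{Good}_a$ holds. Then set $x=x'$.
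> 3. *Collection.* For each arm $a$, run $\lceil1/\delta\rceil+1$ blocks of $N$ rounds. Send "take $a$" throughout one block, chosen secretly and uniformly. Send it in the other blocks if $\mathrm{Good}_a$ holds.

**Lemma 6.3.** Algorithm 3 lasts a fixed number of rounds, at most $C_{r,B}\,m^3\log T$. In every equilibrium it reveals the first $N$ entries of every tape.

*Proof.* For discovery, we show by induction that on the event $\xi\le x_i$, phase $i$ ends with $i$ arms in $S$, each played at least $h$ times. On the event $\xi\le x_{i-1}$, the planner can thus evaluate $\mathrm{Bad}_S$. On this event, all earlier messages were sent regardless of the outcomes, so $S$ equals a function $\hat S$ of the types alone. Apply Lemma 6.2(b) with
$$E=\{\hat S=S,\;x_i<\xi\le x_{i-1}\},\qquad E'=\{\hat S=S,\;\xi\le x_i\}.$$
If $\xi\le x_i$, all $mh$ agents in the phase choose outside $S$, so some new arm is chosen at least $h$ times.

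During growth, the planner has $h$ samples of every arm whenever $\xi\le x$. Lemma 6.2(a), with $E=\{\xi\le x\}$ and $E'=\{x<\xi\le x'\}$, preserves this invariant. There are $O(m\log(2/\delta')/\delta)=O_{r,B}(m^2)$ iterations of $mh$ rounds each.

During collection, Lemma 6.2(a) applies with $E'$ the event that the current block is the chosen one, and $E$ its complement. This step lasts $O(mN/\delta)=O_{r,B}(m^3\log T)$ rounds. ∎

### 6.3 The ladder stage

Let $D$ consist of the first $N$ entries of each tape, and let $P_D=P_0(\cdot\mid D)$. This is a product of Dirichlet distributions. The planner discards all other data and uses $P_D$ as its prior. We restart the round counter and draw all further coins and outcomes afresh.

> **Algorithm 4: The ladder stage.**
>
> Let $L=\lceil\log_2(4T/\delta)\rceil$.
>
> With probability $1/T$, choose a parity uniformly at random, and become a *scout* with probability $\delta/2$.
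> 1. Assign the rounds of this parity to the arms cyclically. In a round assigned to $a$, send "take $a$" if a scout or if $\mathrm{Good}_a$ holds.
> 2. In the other rounds, a scout sends $D$, a posterior sample, and a label from $\lambda(\cdot\mid L)$.
> 3. In all remaining cases, send an empty message.
>
> Otherwise, draw $J\in\{0,\dots,L-1\}$ with $\Pr(J=j)\propto2^{-j}$. In each round, send $D$, a posterior sample, and a label from $\lambda(\cdot\mid J)$.

Agents follow "take $a$", by Lemma 6.2(a). We next show that agents who see $D$ have nearly the same beliefs.

**Lemma 6.4.** Fix any $D$, and let $\bar\theta$ be the mean of $P_D$. For a $B$-smooth density $g$, let $f=g/g(\bar\theta)$, and let $\tilde f$ be $f$ clipped to $[e^{-1},e]$. Then
$$\int|f-\tilde f|\,dP_D\le\zeta:=2e/T^2.$$

*Proof.* Let $Y=B\|\theta-\bar\theta\|_1$ and $x=4\ln T\ge1$. Since $|\ln f|\le Y$,
$$|f-\tilde f|\le e^Y\mathbf 1\{Y>1\}\le e^{1-x}e^{xY}.$$
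A $\mathrm{Beta}(a,b)$ variable is sub-Gaussian with variance proxy $1/(4(a+b+1))$ [Marchal and Arbel, 2017]. Under $P_D$, each of the $mr$ coordinates of $\theta$ therefore has variance proxy at most $1/(4N)$. By convexity,
$$\mathbb E\,e^{xY}\le\max_{a,y}\mathbb E\,e^{xBmr|\theta_{a,y}-\bar\theta_{a,y}|}\le2\exp\Big(\frac{x^2(Bmr)^2}{8N}\Big)\le2T^2.$$
The lemma follows because $e^{1-x}=e/T^4$. ∎

### 6.4 Wrapping up: proof of Theorem 6.1

We may assume $T\ge\max\{10,m,1/\delta\}$, since the theorem is trivial otherwise. Then $L=O(\log T)$. Lemma 6.3 bounds the regret of the sampling stage. For the ladder stage, fix $D$ and first bound the regret when $\theta\sim P_D$. Note that $D$ is independent of the types and of the coins in Algorithm 4.

**Applying the ladder lemma.** Fix a round $t$ and condition on $c_t$. Given $D$, the agent's belief has density proportional to her function $f$ with respect to $P_D$. Replacing $f$ by $\tilde f$ changes the unnormalized utility difference between any two rules by at most $\zeta$. Since $\int\tilde f\,dP_D\ge1/e$, her response to each label is $e\zeta$-optimal for the density proportional to $\tilde f$.

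Rank $L$ is active with probability $\delta/(4T)\ge2^{-L}$. So Lemma 4.2 applies with prior $P_D$, report $z_t$, $\kappa=e^2$ and $\eta=e\zeta$. With $K=\lceil\log_2T\rceil$, its last two terms sum to $O(1)$ over all rounds.

**The top loss.** Let $a^*(z)$ be optimal in state $z$. We have $V_L(z)\ge U_L(a^*(z),z)$, so the top loss in round $t$ is at most
$$\kappa\,\mathbb E_L\max_a|\mu_{c_t}(a,z_t)-\mu_{c_t}(a,\theta)|.$$
A scout has at least $n_t=\lfloor t/(2m)\rfloor$ new samples of each arm. If $n_t\ge1$, let $\hat\mu_a$ be the average of $u_{c_t}(a,\cdot)$ over the first $n_t$ of them. Hoeffding's maximal inequality gives
$$\mathbb E_L\max_a|\hat\mu_a-\mu_{c_t}(a,\theta)|\le\sqrt{\ln(2m)/(2n_t)}.$$
The same bound holds with the posterior sample $z_t$ in place of $\theta$. The top losses therefore sum to $O(m+\sqrt{mT\log(2m)})$.

**The error terms.** As in the proof of Theorem 5.1, these sum to $O(L\sqrt{T\mathcal E(T)})$. By Lemma 3.2(a), this is $O(\sqrt{mT}\log^2T)$. Thus the ladder stage has regret $O(\sqrt{mT}\log^2T)$ under $P_D$, uniformly in $D$.

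**Changing the prior.** Let $\Delta_t(\theta)\in[0,1]$ be the expected regret in round $t$ given $\theta$ and $D$. This function does not depend on the distribution from which $\theta$ was drawn. Apply Lemma 6.4 to the density of $P$. Then
$$\mathbb E_P[\Delta_t\mid D]=\frac{\int\Delta_tf\,dP_D}{\int f\,dP_D}\le\frac{e\int\Delta_t\,dP_D+\zeta}{e^{-1}-\zeta}\le9\int\Delta_t\,dP_D+4\zeta.$$
Sum over $t$ and average over $D$. ∎

## 7 Bounds on the error budget

We prove Lemma 3.2. In parts (a), (c) and (d), we bound the larger quantity $\sum_t\mathbb E[\mathrm{err}_t^2]$. We use the fact that a confidence set determined by $H_t$ contains $z_t$ with the same probability as it contains $\theta$.

**(a) Finitely many actions.** Let $n_t(a)$ be the number of plays of $a$ before round $t$. Let $\hat\mu_t(a)$ be the average of $u_{c_t}(a,\cdot)$ over their outcomes, and let $\Lambda=\ln(2mT^2)$. Apply Hoeffding's inequality with a union bound over arms and counts. For each $t$, with probability at least $1-1/T$,
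$$|\mu_{c_t}(a,\theta)-\hat\mu_t(a)|\le\sqrt{\Lambda/(2n_t(a))}\qquad\text{whenever }n_t(a)\ge1.$$
The same holds for $z_t$. So, except with probability $2/T$, either $a_t$ is new or $\mathrm{err}_t^2\le2\Lambda/n_t(a_t)$. Summing over rounds gives $\mathcal E(T)\le2+m+2\Lambda m(1+\ln T)$.

**(b) Low-dimensional utilities.** Condition on $\mathcal F_t$ and drop the subscript $c_t$. Let $\bar\psi$ and $\Sigma$ be the posterior mean and covariance of $\psi(\theta)$. Then $v_t=\phi(a_t)^\top\Sigma\,\phi(a_t)$ is the posterior variance of the expected utility of the chosen action.

The vector $\psi(z_t)-\bar\psi$ lies in the range of $\Sigma$, and its expected squared $\Sigma^+$-norm is at most $d$. By Cauchy–Schwarz,
$$\mathbb E\,|\langle\phi(a_t),\psi(z_t)-\bar\psi\rangle|\le\sqrt{d\,\mathbb E[v_t]}.$$
Since $\theta$ is conditionally independent of $a_t$, we also have $\mathbb E\,|\langle\phi(a_t),\psi(\theta)-\bar\psi\rangle|\le\sqrt{\mathbb E[v_t]}$. Hence
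$$\big(\mathbb E[\mathrm{err}_t\mid\mathcal F_t]\big)^2\le4d\,\mathbb E[v_t\mid\mathcal F_t].$$

It remains to bound $\sum_t\mathbb E[v_t]$. Write $\mu_t=\mu_{c_t}(a_t,\theta)$ and $u_t=u_{c_t}(a_t,y_t)$. For square loss on $[0,1]$, exponential weights over $N$ experts has regret at most $2\ln N$ on every sequence [Cesa-Bianchi and Lugosi, 2006, Section 3.3]. Use the cover, clipped to $[0,1]$, as the set of experts. The resulting predictions $\hat u_t$ satisfy
$$\sum_t(\hat u_t-u_t)^2\le\sum_t(\mu_t-u_t)^2+2+2\ln N.$$
Taking expectations gives $\sum_t\mathbb E(\hat u_t-\mu_t)^2\le2+2\ln N$. The posterior mean minimizes expected squared error, so $\mathbb E[v_t]\le\mathbb E(\hat u_t-\mu_t)^2$. This proves (b).

**(c) Lipschitz means.** Partition $[0,1]^d$ into $M=k^d$ cubes, where $k=\lfloor T^{1/(d+2)}\rfloor$. Let $\Lambda=\ln(2MT^2)$. Apply the Azuma–Hoeffding inequality with a union bound over cubes and counts. With probability at least $1-1/T$, in every cube with $n\ge1$ plays, the average outcome is within $1/k+\sqrt{\Lambda/(2n)}$ of every value of $f_\theta$ on that cube. Arguing as in (a), with cubes in place of arms,
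$$\mathcal E(T)\le2+M+8T/k^2+4\Lambda M(1+\ln T)=O(T^{d/(d+2)}\log^2T).$$

**(d) Eluder dimension.** Russo and Van Roy [2013, Propositions 2 and 3] construct least-squares confidence sets with squared radius at most $\beta_T=O(\log(NT))$ and the following two properties. First, they all contain $f_\theta$ with probability at least $1-2/T$. Second, let $\omega_t$ be the largest difference at $a_t$ between two functions in the round-$t$ set. Then for each $x\ge T^{-1/2}$, at most $(4\beta_T/x^2+1)\,d$ rounds have $\omega_t>x$. It follows that
$$\sum_t\omega_t^2\le1+\int_{T^{-1/2}}^12x\,(4\beta_T/x^2+1)\,d\;\mathrm dx\le1+d\,(4\beta_T\ln T+1).$$
Finally, $\mathrm{err}_t\le\omega_t$ except with probability $4/T$. ∎

## 8 Conclusions and open questions

Private preferences and large action sets remove the slack on which earlier incentive arguments rely. The ladder mechanism does not need this slack. It reduces regret minimization under exact incentives to data collection, at a logarithmic cost relative to the standard bound for Thompson Sampling. For multi-armed bandits with smooth priors, it yields a nearly optimal mechanism that needs no knowledge of the agents' priors or risk preferences.

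Several questions remain. First, our guarantees are Bayesian, and we do not know whether ex-post bounds with polynomial dependence on the dimension hold for private types. Second, we do not claim that our logarithmic factors are tight, and the right dependence on $\kappa$ lies between $\sqrt\kappa$ and $\kappa^2$. Third, Theorem 5.2 leaves $\varepsilon^*(n)$ to be determined for each problem class. Finally, one would like to allow outcomes that depend on attributes the planner never observes, and to weaken the planner's power to commit.
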